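\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\WTP}{\mathrm{WTP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{DAO Auctions Beyond the Harmonic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decentralized autonomous organization (DAO) that enters an auction must merge its members' bids into one bid and, if it wins, divide the price among them. For a single item and groups of at most $\ell$ members, Bahrani, Garimidi and Roughgarden showed that the best welfare approximation of a truthful, budget-balanced two-level mechanism is the harmonic number $H_\ell$, provided that the mechanism is deterministic and treats equal bids equally.

We remove both provisos. Over all randomized mechanisms, and with no bound on the number of groups, the optimal approximation ratio is
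\[
\ln\ell-\ln\ln\ell-\ln\ln\ln\ell\pm O(1).
\]
The upper bound comes from a mechanism that is truthful, individually rational and exactly budget-balanced for every outcome of its coins. The lower bound holds even if these properties are required only in expectation. We also show that randomization beats $H_\ell$ for every $\ell\ge2$, and that no deterministic mechanism, however asymmetric, beats $\ln\ell-\ln\ln\ln\ell-5$ for large $\ell$. The results extend to additive valuations over many items.
\end{abstract}

\section{Introduction}

When ConstitutionDAO tried to buy a copy of the U.S.\ Constitution in 2021, the auction house saw one bidder. Behind that bidder stood more than 17000 contributors, each of whom would have shared in a win and each of whom would have preferred that the others pay for it. Any group in this position needs a rule for deciding how much to bid, who gets access, and who pays what.

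Bahrani, Garimidi and Roughgarden~\cite{BGR} modeled this problem and analyzed a natural rule: the group bids the most that some subset of its members can pay in equal shares. Combined with a second-price auction, this rule approximates the optimal welfare within $H_\ell=\sum_{i\le\ell}1/i$, where $\ell$ bounds the size of a group. They also proved that $H_\ell$ is optimal among deterministic mechanisms satisfying \emph{equal treatment}, under which members of a group who bid the same amount get the same outcome.

These hypotheses do a lot of work. Their proof uses a characterization from~\cite{DMRS} to conclude that equal splitting is essentially the only rule available. A smart contract, however, can easily rank its members or draw lots. Does the logarithmic loss survive when it may do so? Is equal splitting still the best rule? If it is not, what is the best possible ratio? This paper answers the first two questions, and answers the third up to an additive constant.

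\subsection{Informal Description of the Model}

We use the two-level model of~\cite{BGR}; Section~\ref{sec:model} has the details. Members report values to their group, and each group sends one number to the auctioneer. The auctioneer cannot tell a group from an individual. It picks a winner and a price, and the winning group decides which members get access and how they cover the price. Welfare is the total value of the members who get access. We allow the auctioneer and the groups to toss coins, and we impose no symmetry on either.

The difficulty is that a group's value can far exceed what it can truthfully collect. Members with values $1,\frac12,\dots,\frac1\ell$ are worth $H_\ell$ in total, but equal shares raise only $1$. Such a group loses to an individual whose value is just above $1$.

\subsection{Summary of Results}

For $\ell\ge16$, write
\[
\rho(\ell)=\ln\ell-\ln\ln\ell-\ln\ln\ln\ell .
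\]
Our main result is that the optimal approximation ratio is $\rho(\ell)\pm O(1)$.

The upper bound (Theorem~\ref{t:upper}) uses a simple mechanism. Half of the time a group splits the price equally. The rest of the time it draws a small random sample of its members and asks the sample for four times its proportional share. This usually fails. When it succeeds, the group can afford a slightly higher price and serves members of large total value, and these rare successes are enough. The gain over $H_\ell$ is unbounded but asymptotic, and we have not optimized the constants. Appendix~\ref{app:every} gives a strict improvement for each $\ell\ge2$.

The matching lower bound of $\rho(\ell)-10$ (Theorem~\ref{t:lower}) applies to mechanisms that are truthful, individually rational and cost-recovering in expectation. It uses $(\ln\ell)^3$ groups. Many groups are necessary, because with $k$ groups the optimal ratio is $\Theta(\min\{k,\ln\ell\})$ (Corollary~\ref{c:k}). The proof needs no characterization of truthful mechanisms. It gradually thins the tail of an equal-revenue distribution and shows that the group's probability of winning must decay exponentially along the way.

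The same argument gives a lower bound of $\ln\ell-\ln\ln\ln\ell-5$ for deterministic mechanisms, with only two groups and without equal treatment (Theorem~\ref{t:det}). So the leading term in the lower bound of~\cite{BGR} holds for all mechanisms, and randomization improves on every deterministic mechanism by at least $\ln\ln\ell-O(1)$. We do not determine the exact deterministic optimum. A gap of $\ln\ln\ln\ell+O(1)$ remains between our lower bound and $H_\ell$.

\subsection{Related Work}

The closest work is~\cite{BGR}. Chen and Zhou~\cite{CZ} build on it in order to exclude fewer members. They study a regrouping procedure, which is not truthful, and a model in which members care about one another's welfare. We keep the original utilities.

A group facing a fixed price must share the cost of an excludable public good, and equal splitting is then the Shapley mechanism of Moulin and Shenker~\cite{MS}. Dobzinski, Mehta, Roughgarden and Sundararajan~\cite{DMRS} proved that this mechanism is optimal among deterministic mechanisms with equal treatment, and optimal up to a constant factor among randomized ones. Fu, Lucier, Sivan and Syrgkanis~\cite{FLSS} extended the $\Omega(\log n)$ bound to Bayesian mechanisms. The idea of drawing values from an equal-revenue distribution comes from these papers, and equal-revenue weights also underlie the analysis of competitive auctions in~\cite{CGL}. What we add is the thinning of the tail and the resulting differential inequality. This also sharpens the constant-factor bound of~\cite{DMRS} for budget-balanced mechanisms to $1-o(1)$ (Corollary~\ref{c:cost}). Mass\'o et al.~\cite{MNSSU} showed that the Shapley mechanism is not exactly optimal for three or more agents when a budget surplus is allowed. Our mechanisms never run a surplus.

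Partitioning bidders at random and running a cost-sharing mechanism on each side goes back to Fiat, Goldberg, Hartline and Karlin~\cite{FGHK}. There the aim is a constant fraction of a revenue benchmark. Here the partition is lopsided and is meant to succeed only rarely.

More distantly, Afshinmehr et al.~\cite{clock} study clock auctions that must serve one of several disjoint groups. They find that randomization reduces a logarithmic ratio to a constant. Their auctioneer deals with each individual directly, so a group need not match the price that a single bidder would face.

\section{Preliminaries}\label{sec:model}

One item is for sale to $k\ge2$ disjoint groups $G^1,\dots,G^k$, each with at most $\ell$ members. Member $i$ has value $v_i\ge0$ for access to the item and has quasi-linear utility. For a set $S$ of members, let $v(S)=\sum_{i\in S}v_i$. The optimal welfare is $\OPT=\max_j v(G^j)$.

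A \emph{two-level mechanism} has two parts. The \emph{upper mechanism} maps group bids $b^1,\dots,b^k\ge0$ to at most one winning group and a nonnegative payment for each group. It may depend on $k$ and $\ell$, but not on the actual group sizes. Each group's \emph{lower mechanism} maps its members' bids to a group bid. After learning whether the group won and what it owes, the lower mechanism chooses the members' access and their nonnegative payments. Only members of the winning group can get access.

A group of size one is an ordinary bidder: her bid is passed on unchanged, she gets the item when her group does, and she pays what her group is charged.\footnote{The formal definition in~\cite{BGR} lists only the first of these conditions. For deterministic, budget-balanced mechanisms with a finite ratio, the other two follow. The payment is fixed by budget balance, and denying access to a lone winner gives zero welfare, so it cannot happen when some bid is positive. Theorem~\ref{t:det} therefore holds under exactly the definitions of~\cite{BGR}. For randomized mechanisms we take all three conditions as part of the model.}

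A mechanism may use public coins, seen by everyone, together with private coins of the auctioneer and of each group. These sources are mutually independent, and the law of the public coins does not depend on the instance. The mechanism has \emph{ratio} at most $\alpha$ if its expected welfare under truthful bidding is at least $\OPT/\alpha$ on every instance. We prove upper bounds for the first class below and lower bounds for the second, which contains the first.

\paragraph{Universal Mechanisms}
For every outcome of all the coins, truthful bidding is a dominant strategy for every member (\emph{truthfulness}), a truthful member has nonnegative utility (\emph{individual rationality}), and the members of each group pay exactly what the group is charged (\emph{budget balance}).

\paragraph{Admissible Mechanisms}
For every outcome of the public coins, truthfulness and individual rationality hold in expectation over the private coins, and the members of each group pay in expectation at least the group's expected charge.

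\section{Single-Item Mechanisms}

\subsection{Truthful Mechanism}

Let $R$ be a set of members with bids $b_i$, and let $q\ge0$. Call a nonempty $S\subseteq R$ \emph{$q$-affordable} if $|S|\,b_i>q$ for all $i\in S$. Let $A(R,q)$ be the union of all $q$-affordable subsets of $R$. If it is nonempty, it is itself $q$-affordable. Following~\cite{BGR}, define the willingness to pay
\[
\WTP(R)=\max_{\emptyset\ne S\subseteq R}|S|\min_{i\in S}b_i,\qquad \WTP(\emptyset)=0 .
\]
Then $A(R,q)\neq\emptyset$ if and only if $\WTP(R)>q$.

A \emph{split rule} for a group consists of a partition of its members into possibly empty parts $R_1,\dots,R_s$ and of positive fractions $\theta_1,\dots,\theta_s$ that sum to $1$. The group bids
\[
b=\min_r \WTP(R_r)/\theta_r .
\]
If it wins at a price $p<b$, then for each $r$ the members of $A(R_r,\theta_rp)$ get access and share $\theta_rp$ equally. Everyone else is excluded and pays nothing. The \emph{equal split} is the split rule with a single part.

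The upper mechanism is a second-price auction, perturbed slightly so that ties have probability zero.\footnote{Ties need care even for the equal split. Suppose that a group with values $(0.7,0.5)$ loses a tie to a rival bidding $1$. If a member may be charged exactly her bid, the first member gains by bidding $1.1$, since the group then wins and she pays $0.5$. Our strict inequalities avoid this.} In the following, $n_0$ is a sufficiently large absolute constant and $\varepsilon=1/\ell$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Mechanism 1: Sampled Split}
\begin{enumerate}
\item Each group chooses a split rule, independently of the other groups and of all bids. A group of size $n<n_0$ uses the equal split. A larger group uses the equal split with probability $\frac12$, and otherwise does the following.
\begin{enumerate}
\item Draw $\gamma$ uniformly from $\Gamma=\{2^{-s}: s\in\mathbb{Z},\ 1/\ln n\le 2^{-s}\le 1/8\}$.
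\item Put each member in a set $R$ independently with probability $\gamma$.
\item Give $R$ the fraction $4\gamma$ and its complement the fraction $1-4\gamma$.
\end{enumerate}
\item Each group $G^j$ submits the bid $b^j$ given by its split rule.
\item The auctioneer draws $w_1,\dots,w_k$ independently and uniformly from $[1,1+\varepsilon]$ and sets $p^j=\max_{j'\ne j}w_{j'}b^{j'}/w_j$. Group $G^j$ wins and pays $p^j$ if $b^j>p^j$. Otherwise it pays nothing.
\item The winner assigns access and payments by its split rule.
\end{enumerate}
\end{minipage}}
\end{center}

At most one group wins. The price $p^j$ is independent of the bids and coins of $G^j$. The next theorem and Lemma~\ref{l:basic} hold for every $\varepsilon>0$ and every way of choosing the split rules independently of the bids and of the $w_j$.

\begin{theorem}\label{t:truthful}
Mechanism 1 is universal.
\end{theorem}

\begin{proof}
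Fix all coins. A group wins at price $p$ exactly when every set $A(R_r,\theta_rp)$ is nonempty. In that case its members pay $\sum_r\theta_rp=p$, so the budget is balanced.

Now fix a member $i\in R_r$ and all other bids. This fixes her group's price $p$ and the cost $q=\theta_rp$ of her part. If some other part has no affordable set, she gets nothing and pays nothing whatever she bids. Otherwise she gets access exactly when $i\in A(R_r,q)$.

Let $s\ge1$ be the largest integer such that at least $s-1$ other members of $R_r$ bid more than $q/s$. It does not depend on $b_i$. If $i\in A(R_r,q)$, then $|A(R_r,q)|\le s$ and hence $b_i>q/s$. Conversely, if $b_i>q/s$, then $i$ and $s-1$ others form an affordable set, so $i\in A(R_r,q)$ and $|A(R_r,q)|=s$. Thus $i$ faces the posted price $q/s$, which gives truthfulness and individual rationality.
\end{proof}

\begin{theorem}\label{t:upper}
For every $k\ge2$ and $\ell\ge16$, Mechanism 1 has ratio at most $\rho(\ell)+O(1)$.
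\end{theorem}

\begin{proof}
Bids are truthful throughout. We need two lemmas. The first says that welfare is never much below any bid or price.

\begin{lemma}\label{l:basic}
Almost surely, the welfare is at least $\max\{b^j,p^j\}/(1+\varepsilon)$ for every $j$.
\end{lemma}

\begin{proof}
There is nothing to prove if all group bids are zero. Otherwise, almost surely a unique group maximizes $w_jb^j$, and it wins. Let $b$ be its bid and $p<b$ its price. In each part $R_r$, a set attaining $\WTP(R_r)\ge\theta_rb$ is $\theta_rp$-affordable and has value at least $\theta_rb$. So the welfare is at least $b$. Finally, $(1+\varepsilon)b\ge\max_{j'}w_{j'}b^{j'}\ge\max\{b^j,p^j\}$ for every $j$.
\end{proof}

The second lemma is the heart of the analysis.

\begin{lemma}\label{l:sample}
Let $G$ be a group of size $n\ge n_0$ with $v(G)=\rho(n)+15$, facing a fixed price $p<1$. In expectation over the coins of $G$, the members of $G$ who get access have total value at least $1$.
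\end{lemma}

\begin{proof}
Write $h=\ln n$ and $\lambda=\ln h$, and number the members so that $v_1\ge\dots\ge v_n$. If $v(A(G,1))\ge2$, then the equal split wins and serves all of $A(G,1)$. It is used with probability $\frac12$, so we are done.

Assume then that $v(A(G,1))<2$. Every $i\notin A(G,1)$ has $v_i\le1/i$, since otherwise $\{1,\dots,i\}$ would be $1$-affordable. So the nonincreasing sequence $u_i=\min\{v_i,1/i\}$ has sum at least $\rho(n)+13$. Let $d_i=1/i-u_i\ge0$. Since $H_n\le h+1$,
\begin{equation}\label{e:deficit}
\sum_{i=1}^n d_i\le\lambda+\ln\lambda-12\le2\lambda .
\end{equation}
We will find one $\gamma\in\Gamma$ for which both the sample and its complement can pay with reasonable probability.

\medskip\noindent\emph{Step 1: many members can almost cover the price.}
Let $\delta$ be the minimum of $1-iu_i$ over $\sqrt n<i\le n$, attained at $i=N$. The sum of $1/i$ over this range is at least $h/2-1\ge h/3$. Hence $\sum_{i>\sqrt n}d_i\ge\delta h/3$, and $\delta\le6\lambda/h$ by~\eqref{e:deficit}.

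Let $\gamma_0$ be the least power of two that is at least $\max\{\delta,1/h\}$, and put $g=\gamma_0h$. Then $1\le g\le12\lambda$ and $g\le2\delta h+2$, so
\begin{equation}\label{e:tail}
\sum_{i>\sqrt n}d_i\ge \frac g6-\frac13 .
\end{equation}
Let $K=\lfloor\lambda/(8\gamma_0)\rfloor$, so that $h/96-1\le K\le h\lambda/8$. For $n_0$ large enough we have
\begin{equation}\label{e:large}
\gamma_0\le\tfrac18,\qquad 64\le K\le\gamma_0\sqrt n,\qquad \gamma_0\sqrt K\le\sqrt{\gamma_0\lambda/8}\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: the top $K$ members carry some value.}
We have $H_K\ge\ln(K+1)\ge\lambda+\ln\lambda-\ln8-\ln g$. By~\eqref{e:deficit} and~\eqref{e:tail},
\[
\sum_{i\le K}u_i=H_K-\sum_{i\le K}d_i\ \ge\ 12-\ln8-\frac13+\Big(\frac g6-\ln g\Big)>8,
\]
because $g/6-\ln g\ge1-\ln6$. Since $\sum_{z\le K}4/\sqrt{zK}\le8$, some $z\le K$ has $u_z\ge4/\sqrt{zK}$. Put $\sigma=\sqrt{z/K}\in(0,1]$. Then $z=\sigma^2K$ and $u_z\ge4/(\sigma K)$.

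Let $\gamma$ be the larger of $\gamma_0$ and the greatest power of two not exceeding $1/(\sigma K)$. As $\sigma K\ge\sqrt K\ge8$, we have $\gamma\in\Gamma$. From now on, condition on the group sampling with this $\gamma$.

\medskip\noindent\emph{Step 3: the sample can pay.}
Let $m=\lceil\gamma\sigma K\rceil$, and let $E_1$ be the event that $R$ contains at least $m$ of the members $1,\dots,z$. On $E_1$ we have $\WTP(R)\ge mu_z\ge4\gamma>4\gamma p$. We claim that
\begin{equation}\label{e:lucky}
\Pr[E_1]\ge\frac1{4\sqrt{h\lambda}} .
\end{equation}

Suppose first that $\gamma\sigma K\le1$, so that $m=1$. The choice of $\gamma$ gives $\gamma\sigma K>\frac12$, and hence $\sigma/2<\gamma z\le1$. Therefore
\[
\Pr[E_1]\ge1-e^{-\gamma z}\ge\gamma z/2\ge\sigma/4\ge1/(4\sqrt K),
\]
which implies~\eqref{e:lucky}.

Suppose next that $\gamma\sigma K>1$. Then $\gamma=\gamma_0$, so $\gamma K\le\lambda/8$ and $m\le2\gamma\sigma K\le\sigma\lambda/4$. In particular $\gamma z/m\ge\sigma/2$. Also $m\le z$, because $\gamma\sigma K=\gamma_0\sqrt K\sqrt z\le z$ by~\eqref{e:large}. Thus
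\[
\Pr[E_1]\ge\binom zm\gamma^m(1-\gamma)^z\ge\Big(\frac{\gamma z}m\Big)^me^{-2\gamma z}
\ge\Big(\frac\sigma2\Big)^{\sigma\lambda/4}e^{-\lambda/4}\ge e^{-\lambda/2}=\frac1{\sqrt h},
\]
where the last inequality uses $\sigma\ln(2/\sigma)\le2/e<1$. This proves~\eqref{e:lucky}.

\medskip\noindent\emph{Step 4: the complement can pay and is valuable.}
Let $J=\{K+1,\dots,N\}$. By~\eqref{e:deficit}, for $n_0$ large enough,
\[
v(J)\ge H_N-H_K-2\lambda\ge h/2-1-\ln(h\lambda)-2\lambda\ge h/3 .
\]
Let $E_2$ be the event that $|J\cap R|\le2\gamma N$ and $v(J\cap R)\le v(J)/2$. By Markov's inequality these two conditions fail with probability at most $\frac12$ and $2\gamma\le\frac14$, respectively. So $\Pr[E_2]\ge\frac14$. The events $E_1$ and $E_2$ concern disjoint sets of members and are independent.

By~\eqref{e:large} we have $K\le\gamma N$, so on $E_2$ the set $J\setminus R$ has at least $(1-3\gamma)N$ members. Each has value at least $u_N=(1-\delta)/N\ge(1-\gamma)/N$. Since $(1-3\gamma)(1-\gamma)\ge1-4\gamma>(1-4\gamma)p$, this set is $(1-4\gamma)p$-affordable.

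\medskip
On $E_1\cap E_2$, the group therefore wins and serves all of $J\setminus R$, whose value is at least $h/6$. Since $|\Gamma|\le2\lambda$, the expected value served is at least
\[
\frac12\cdot\frac1{2\lambda}\cdot\frac1{4\sqrt{h\lambda}}\cdot\frac14\cdot\frac h6=\frac{\sqrt h}{384\,\lambda^{3/2}} .
\]
This is at least $1$ for $n_0$ large enough.
\end{proof}

(Proof of Theorem~\ref{t:upper}, continued.) Let $G^j$ be a group with $v(G^j)=\OPT>0$, and let $n$ be its size. Suppose that $n<n_0$. The $i$th largest value in $G^j$ is at most $\WTP(G^j)/i$, so $b^j\ge\OPT/H_n$, as observed in~\cite{BGR}. By Lemma~\ref{l:basic} the ratio on this instance is at most $2H_{n_0}=O(1)$.

Now suppose that $n\ge n_0$. The mechanism is invariant under scaling all values, so we may assume $\OPT=\rho(n)+15$. Condition on $p^j$. If $p^j\ge1$, the welfare is at least $1/(1+\varepsilon)$ by Lemma~\ref{l:basic}. If $p^j<1$, the expected welfare is at least $1$ by Lemma~\ref{l:sample}. Since $\rho$ is positive and increasing on $[16,\infty)$, the ratio is at most $(1+1/\ell)(\rho(\ell)+15)=\rho(\ell)+O(1)$.
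\end{proof}

\subsection{Lower Bounds}

We now show that Theorem~\ref{t:upper} is tight up to its additive constant. In the hard instances, one group of $\ell$ members competes with $k-1$ individuals of value $1$. We first show that the large group must pay about $1$ in order to win. We then construct a distribution of values under which it can rarely do so, although its total value is large. In this subsection $h=\ln\ell$ and $\lambda=\ln h$.

\begin{theorem}\label{t:lower}
If $\ell\ge16$ and $k\ge(\ln\ell)^3$, then every admissible mechanism has ratio at least $\rho(\ell)-10$.
\end{theorem}

\begin{proof}
Fix the public coins for now. Let $\xi_j$ be the probability that $G^j$ wins when all $k$ group bids equal $1$. Then $\sum_j\xi_j\le1$.

\begin{lemma}\label{l:price}
Suppose that every group other than $G^j$ is an individual bidding $1$. If the members of $G^j$ bid $v$ and their group wins with probability $X(v)$, then their expected total payment is at least $X(v)-\xi_j$.
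\end{lemma}

\begin{proof}
Let $x(b)$ and $P(b)$ be the winning probability and expected charge of $G^j$ when its group bid is $b$. These do not depend on who is in $G^j$. Consider the instance in which $G^j$ is an individual of value $1$. Her truthfulness gives
\[
x(b)-P(b)\le x(1)-P(1)\le\xi_j\qquad\text{for all }b .
\]
Now return to the given group and average over its bid, which is independent of the auctioneer's private coins. Its expected charge is at least $X(v)-\xi_j$, and its members pay at least that much in expectation.
\end{proof}

Fix $\delta\in(0,1)$ and let $\eta=(1-\delta)/\ell$. For $t\ge0$, let $D_t$ be the distribution of a value $V\in\{\eta,2\eta,\dots,\ell\eta\}$ with
\[
\Pr[V\ge s\eta]=S_t(s):=\frac{e^{-t\eta(s-1)}}s\qquad(s=1,\dots,\ell).
\]
Put $S_t(\ell+1)=0$ and $f_t(s)=S_t(s)-S_t(s+1)$. At $t=0$ this is an equal-revenue distribution, and increasing $t$ thins its tail. We write $\E_t$ and $\Pr_t$ for expectation and probability when $v_1,\dots,v_\ell$ are drawn independently from $D_t$.

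\begin{lemma}\label{l:decay}
Consider $\ell$ bidders and a mechanism that is truthful and individually rational in expectation. Let $X(v)\in[0,1]$ and $\xi\ge0$. Suppose that at every profile $v$, each bidder gets access with probability at most $X(v)$, and the expected total payment is at least $X(v)-\xi$. Then for all $t\ge0$,
\[
\E_t[X]\le e^{-\delta t}+\xi/\delta .
\]
\end{lemma}

\begin{proof}
We begin with a discrete form of Myerson's payment bound~\cite{Myerson}. Fix a bidder and the other bids. When her value is $s\eta$, let $y_s$ be her probability of access, $\pi_s$ her expected payment, and $U_s=s\eta y_s-\pi_s$ her utility. Individual rationality gives $U_1\ge0$, and truthfulness gives $U_{s+1}\ge U_s+\eta y_s$. Hence $\pi_s\le s\eta y_s-\eta\sum_{r<s}y_r$, and so
\[
\sum_sf_t(s)\pi_s\le\sum_sy_s\psi_t(s),\qquad\text{where }\ \psi_t(s)=\eta\big(sS_t(s)-(s+1)S_t(s+1)\big).
\]
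The sequence $sS_t(s)$ is nonincreasing, so $\psi_t(s)\ge0$. We may therefore replace $y_s$ by the value of $X$ at the same profile.

The distributions were chosen so that $\partial_tS_t(s)=-\eta(s-1)S_t(s)$, which gives
\[
\psi_t(s)=\eta f_t(s)-\partial_tf_t(s).
\]
Let $\mu(t)=\E_t[X]$. This is a finite sum over profiles $v=(s_1\eta,\dots,s_\ell\eta)$, so it is differentiable in $t$. Average the payment bound over the other bids and sum over the bidders. By the product rule, the expected total payment is at most
\[
\sum_vX(v)\sum_{i=1}^\ell\big(\eta f_t(s_i)-\partial_tf_t(s_i)\big)\prod_{i'\ne i}f_t(s_{i'})=(1-\delta)\mu(t)-\mu'(t).
\]
By hypothesis it is at least $\mu(t)-\xi$. Thus $\mu'(t)\le-\delta\mu(t)+\xi$, that is, $(e^{\delta t}\mu(t))'\le\xi e^{\delta t}$. Integrating from $0$ to $t$ and using $\mu(0)\le1$ completes the proof.
\end{proof}

In contrast, the total value $W=\sum_iv_i$ falls only logarithmically in $t$.

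\begin{lemma}\label{l:sum}
Let $1\le t\le\ell$ and $w=(1-\delta)(\ln(\ell/t)-1)-3$. Then $\Pr_t[W\le w]\le e^{-9t/8}$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\ell/t\rfloor$. Since $S_t(s)\ge(1-t\eta s)/s\ge1/s-t/\ell$,
\[
\E_t[W]=\ell\eta\sum_sS_t(s)\ge(1-\delta)(H_L-1)\ge w+3 .
\]
Since $t\eta\le1$, we also have
\[
\E_t[V^2]=\eta^2\sum_s(2s-1)S_t(s)\le\frac{2\eta^2}{1-e^{-t\eta}}\le\frac{4\eta}t\le\frac4{\ell t}.
\]
The rest is the standard lower-tail bound for nonnegative variables~\cite{Maurer}. For $\tau>0$, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\E_t[e^{-\tau W}]\le\exp(-\tau\E_t[W]+2\tau^2/t)$. So $\Pr_t[W\le w]\le\exp(-3\tau+2\tau^2/t)$. Take $\tau=3t/4$.
\end{proof}

(Proof of Theorem~\ref{t:lower}, continued.) Choose $j$ so that the mean of $\xi_j$ over the public coins is at most $1/k$. Let $G^j$ have $\ell$ members, and let every other group be an individual of value $1$. Let $\bar X(v)$ be the probability over all coins that $G^j$ wins. Apply Lemmas~\ref{l:price} and~\ref{l:decay} to each outcome of the public coins and average. This gives
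\[
\E_t[\bar X]\le\beta:=e^{-\delta t}+\frac1{k\delta}.
\]
For $1\le t\le\ell$, Lemma~\ref{l:sum} gives $\Pr_t[W>w]>\frac12$. So some profile $v$ has $W>w$ and $\bar X(v)\le2\beta$. At this profile $\OPT\ge W$, while the expected welfare is at most $1+\bar X(v)W$. Whenever $w>0$, the ratio $\alpha$ of the mechanism thus satisfies
\begin{equation}\label{e:master}
\frac1\alpha\le\frac1w+2e^{-\delta t}+\frac2{k\delta}.
\end{equation}

Take $\delta=1/h$ and $t=2h\lambda\in[1,\ell]$. Then
\[
h\ge w\ge h-\ln t-5=\rho(\ell)-5-\ln2 .
\]
We may assume $w>0$, as otherwise the theorem is trivial. Since $k\ge h^3$, inequality~\eqref{e:master} gives $1/\alpha\le1/w+4/h^2$. Hence
\[
\alpha\ge\frac{w}{1+4w/h^2}\ge w-\frac{4w^2}{h^2}\ge w-4\ge\rho(\ell)-10 .\qedhere
\]
\end{proof}

Against a deterministic mechanism we only need one valuable profile at which the large group loses. A much smaller $t$ suffices for this.

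\begin{theorem}\label{t:det}
If $\ell\ge2000$ and $k\ge2$, then every deterministic admissible mechanism has ratio at least $\ln\ell-\ln\ln\ln\ell-5$.
\end{theorem}

\begin{proof}
Each $\xi_j$ is now $0$ or $1$, so some $j$ has $\xi_j=0$. Use the same instances as above, with $\delta=1/h$ and $t=\lambda\ge2$. By Lemmas~\ref{l:price} and~\ref{l:decay},
\[
{\Pr}_t[X=0]\ge1-e^{-\lambda/h}\ge\frac\lambda{2h}\ge\frac1h>e^{-9\lambda/8}.
\]
By Lemma~\ref{l:sum}, some profile has $X=0$ and $W>w\ge h-\ln\lambda-5$. At this profile the welfare is at most $1$ and $\OPT\ge W$.
\end{proof}

The same estimates give the dependence on the number of groups.

\begin{corollary}\label{c:k}
For $k,\ell\ge2$, the optimal ratio is $\Theta(\min\{k,\ln\ell\})$, both for universal and for admissible mechanisms.
\end{corollary}

\begin{proof}
Giving the item for free to all members of a uniformly random group is universal and has ratio at most $k$. Mechanism 1 has ratio $O(\ln\ell)$. For the lower bound we may assume that $\ell$ is large. Take $\delta=\frac12$ and $t=2\lambda$, so that $w\ge h/3$. Then~\eqref{e:master} gives $1/\alpha\le5/h+4/k$.
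\end{proof}

They also apply to ordinary cost sharing. In the excludable public good problem, serving any nonempty set of $\ell$ agents costs $1$. The \emph{social cost}~\cite{RS} is the cost incurred plus the total value of the unserved agents. The Shapley mechanism approximates it within $H_\ell$.

\begin{corollary}\label{c:cost}
For $\ell\ge16$, no mechanism for this problem that is truthful, individually rational and cost-recovering in expectation approximates the social cost within a factor less than $\rho(\ell)-7=(1-o(1))H_\ell$.
\end{corollary}

\begin{proof}
Let $X(v)$ be the probability that anyone is served. Apply Lemmas~\ref{l:decay} and~\ref{l:sum} with $\xi=0$, $\delta=1/h$ and $t=2h\lambda$. Some profile has $W>w$ and $X\le2/h^2$. Its expected social cost is at least $(1-2/h^2)w\ge w-1\ge\rho(\ell)-7$, whereas serving everyone has social cost $1$.
\end{proof}

\section{Multi-Item Mechanisms}

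Suppose now that several items are for sale, that valuations are additive, and that bids are vectors with one entry per item. As in the additive mechanism of~\cite{BGR}, a group is told its price for each item separately.

\begin{corollary}
With additive valuations, any number of items, and $k\ge(\ln\ell)^3$ groups, the optimal ratio is $\rho(\ell)\pm O(1)$, both for universal and for admissible mechanisms. Theorem~\ref{t:det} also continues to hold.
\end{corollary}

\begin{proof}
Run an independent copy of Mechanism 1 for each item. Utilities, payments, welfare and $\OPT$ all add over the items, so Theorems~\ref{t:truthful} and~\ref{t:upper} carry over.

For the lower bounds, let every member value only the first item, and read ``wins'' as ``wins the first item.'' An individual can submit any vector that a group can, so Lemma~\ref{l:price} still holds. The remaining arguments are unchanged.
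\end{proof}

\appendix

\section{The Harmonic Bound Is Never Optimal}\label{app:every}

Theorem~\ref{t:upper} improves on $H_\ell$ only when $\ell$ is very large. Here we show that a small amount of randomness helps at every size.

\begin{theorem}
For every $\ell\ge2$ there is a constant $\alpha_\ell<H_\ell$ such that, for every $k$, some universal mechanism has ratio at most $\alpha_\ell$.
\end{theorem}

\begin{proof}
Let $\zeta=1/(8\ell\cdot\ell!)$ and $\pi=\zeta/(2H_\ell)$. Change the first step of Mechanism 1 as follows. Groups with fewer than $\ell$ members use the equal split. A group with $\ell$ members uses it with probability $1-\pi$. Otherwise it orders its members uniformly at random, and makes the $i$th member a part by herself with fraction $1/(iH_\ell)$. The mechanism is universal by Theorem~\ref{t:truthful}.

Let $Z$ be $1+\varepsilon$ times the welfare. It suffices to bound $\OPT/\E[Z]$ by a constant below $H_\ell$ that depends only on $\ell$, since we can then choose $\varepsilon$ small. Let $G^j$ be a group with $v(G^j)=\OPT>0$. By Lemma~\ref{l:basic}, $Z\ge\max\{b^j,p^j\}$ almost surely. If $|G^j|<\ell$, this gives $\OPT/\E[Z]\le H_{\ell-1}$.

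So let $|G^j|=\ell$. Sort its values and scale so that $\WTP(G^j)=1$. Then $v_i\le1/i$ for all $i$, and $\OPT\le H_\ell$. The equal split bids $1$, so $\E[Z]\ge1-\pi$. If $\OPT\le H_\ell-\zeta$, then
\[
\frac{\OPT}{\E[Z]}\le H_\ell\cdot\frac{H_\ell-\zeta}{H_\ell-\zeta/2}<H_\ell .
\]

Otherwise $v_i>1/i-\zeta\ge(1-\ell\zeta)/i$ for every $i$. Condition on $p^j$. If $p^j<1-\ell\zeta$, the equal split wins and serves the whole group, so the conditional mean of $Z$ is at least $(1-\pi)(H_\ell-\zeta)\ge\frac54$.

If $p^j\ge1-\ell\zeta$, then $Z\ge1-\ell\zeta$ almost surely, and $Z\ge1$ under the equal split. With probability $\pi/\ell!$ the group draws the sorted order, in which case $Z\ge b^j\ge(1-\ell\zeta)H_\ell\ge\frac54$. So the conditional mean of $Z$ is at least
\[
1-\pi\ell\zeta+\frac{\pi}{4\,\ell!}=1+\frac\pi{8\,\ell!}.
\]
In both cases the conditional mean is at least $1+\pi/(8\,\ell!)$. Hence $\OPT/\E[Z]\le H_\ell/(1+\pi/(8\,\ell!))<H_\ell$.
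\end{proof}

\end{document}
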